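\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{The randomized Keynesian beauty contest\\ converges for every distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From $N$ points in $\R^d$, keep the $N-K$ of least variance, replace the others by independent samples from a probability measure $\mu$, and repeat. Grinfeld, Volkov and Wade proved that the retained points converge to a common limit when $K=1$ and $\mu$ is uniform on a cube. Kennerberg and Volkov proved that, for $2K<N$ and locally doubling $\mu$, they either converge or escape to infinity. We prove that for $2K<N$ they converge almost surely to a finite limit for \emph{every} $\mu$, with no regularity, tail or moment assumption. The convergence is polynomially fast, with an exponent depending only on $N$ and $d$. For the uniform distribution the exact exponent is $1/d$, but for $N=3$ the best exponent valid for all $\mu$ is $e^{-\Theta(d)}$. We also show that the condition $2K<N$ is needed even when $\mu$ has a density, and that the limit can have an atom when $\mu$ has a density.
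\end{abstract}

\section{Introduction}

\subsection{The process}

Fix integers $d\ge1$, $K\ge1$ and $N\ge K+2$, and put $M=N-K$. Let $\mu$ be a Borel probability measure on $\R^d$. For a family $C=(x_1,\dots,x_M)$ of points, put
\[
m(C)=\frac1M\sum_i x_i,\qquad
R(C)^2=\sum_i|x_i-m(C)|^2=\frac1M\sum_{i<j}|x_i-x_j|^2 .
\]
We work with labelled particles. They never move, and two of them may have the same position.

Start with $N$ particles, and let $C_0$ be a subfamily of $M$ of them that minimizes $R$. At each time $t\ge1$, a batch of $K$ new particles arrives, with independent positions of law $\mu$. The \emph{core} $C_t$ is a subfamily of size $M$ that minimizes $R$ among the particles of $C_{t-1}$ and the new batch. The other particles are discarded for good. Ties may be broken by any non-anticipating rule. Formally, everything is adapted to a filtration $(\F_t)$, and the batch at time $t+1$ is independent of $\F_t$.

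For $K=1$, the discarded particle is one farthest from the barycentre of all $N$ particles \cite[Lemma 1]{KV}. This is the randomized Keynesian beauty contest of \cite{GVW}. The general case is the \emph{Jante's law process} of \cite{KV}. We say that the core converges to $\xi\in\R^d$ if
\[
\rho_t:=\max_{x\in C_t}|x-\xi|\longrightarrow0 .
\]
Throughout, $B(x,r)$ is the open Euclidean ball.

\subsection{Previous results}

Grinfeld, Volkov and Wade \cite[Theorem 1.1]{GVW} proved that the core converges almost surely when $K=1$, $\mu$ is uniform on $[0,1]^d$, and the initial points are distinct.

The strongest convergence results we know of are due to Kennerberg and Volkov \cite{KV}. For initial points in $\supp\mu$ they proved the following.
\begin{itemize}
\item For every $\mu$, almost surely either $\diam C_t\to0$ or $C_t$ escapes to infinity \cite[Theorem 1]{KV}. This does not prevent a shrinking core from wandering forever.
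\item Suppose that $2K<N$ and that $\mu$ is locally doubling: near each point of $\supp\mu$, one has $\mu(B(x,r/2))\ge\sigma\mu(B(x,r))$ for some $\sigma>0$, all $x\in\supp\mu$ and all small $r$. Then almost surely the core either converges or escapes to infinity \cite[Theorem 2]{KV}.
\item For $d=K=1$, escape is impossible under a regularity condition on the tails of $\mu$, and the preceding result can be refined \cite[Section 4]{KV}.
\end{itemize}

Crane and Volkov \cite{CV} proved that $\xi$ has an absolutely continuous law when $K=1$ and $\mu$ is uniform on a convex body. In \cite[\S1.4]{CV} they note that no $\mu$ is known for which escape has positive probability. They also ask whether the law of $\xi$ is absolutely continuous with respect to $\mu$ in general.

\subsection{New results}

Our main theorem removes every hypothesis on $\mu$, rules out escape, and gives a rate.

\begin{theorem}\label{main}
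Let $2K<N$, let $\mu$ be any Borel probability measure on $\R^d$, and let the initial points lie in $\supp\mu$. Put $\alpha=(8N)^{-2d-3}$.
\begin{enumerate}
\item[(a)] Almost surely, the core converges to a point $\xi\in\supp\mu$.
\item[(b)] If the initial points are distinct, or are i.i.d.\ with law $\mu$, then $\rho_t=O(t^{-\alpha})$ almost surely.
\item[(c)] If $\mu$ is supported in the closed unit ball and the initial points are i.i.d.\ with law $\mu$, then $\E\rho_t\le c(N,d)\,t^{-\alpha}$ for all $t\ge1$. The constant does not depend on $\mu$.
\item[(d)] In the setting of (b), suppose that $c_1r^s\le\mu(B(x,r))\le c_2r^s$ for all $x\in\supp\mu$ and $0<r\le1$, where $s,c_1,c_2>0$. Then $\rho_t=t^{-1/s+o(1)}$ almost surely.
\end{enumerate}
\end{theorem}

For $K=1$, the condition $2K<N$ is just $N\ge3$. For the model of \cite{GVW}, part (d) gives $\rho_t=t^{-1/d+o(1)}$. Some assumption on the initial points is needed, since a core far from $\supp\mu$ never changes.

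One might expect Lebesgue measure to be the slowest case, so that $\alpha$ could be replaced by any number below $1/d$. This is false, and the exponential dependence on $d$ cannot be avoided.

\begin{theorem}\label{slow}
Let $N=3$ and $K=1$. There is an absolute constant $c>0$ such that, for every sufficiently large $d$, some compactly supported non-atomic $\mu$ on $\R^d$ has the following property. From any three distinct initial points in $\supp\mu$, almost surely
\[
\rho_t\ge t^{-e^{-cd}}\quad\text{for all large }t .
\]
\end{theorem}

So for $N=3$ and large $d$, the supremum of the exponents for which Theorem \ref{main}(b) holds lies between $24^{-2d-3}$ and $e^{-cd}$. We make no claim that the dependence of $\alpha$ on $N$ is optimal.

Two further examples mark the limits of Theorem \ref{main}.

\begin{proposition}\label{examples}
Let the initial points be i.i.d.\ with law $\mu$.
\begin{enumerate}
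\item[(i)] Let $2K\ge N$. For every $d$ there is a compactly supported, absolutely continuous $\mu$ for which the core almost surely fails to converge. There is also an absolutely continuous $\mu$ for which the sequence of cores is almost surely unbounded.
\item[(ii)] Let $d=K=1$ and $N\ge3$, and let $\mu$ have density $1/(x\log^2x)$ on $(0,1/e)$. Then $\P(\xi=0)>0$.
\end{enumerate}
\end{proposition}

An example with $N=4$ and $K=2$, based on ties between atoms, is given in \cite{KV}. Part (i) shows that the failure is not caused by ties. Part (ii) answers the question of Crane and Volkov in the negative.

\paragraph{Idea of the proof.}
The proofs of \cite[Theorem 1.1]{GVW} and \cite[Theorem 2]{KV} use the fact that each change of the core shrinks $R$ by a fixed factor with probability bounded below. For general $\mu$ there is no such bound.

Instead, we track the smallest local density $H$ of $\mu$ at a core particle. A covering argument shows that nearby particles of local density less than $eH$ arrive at most a constant times as often as particles that shrink $R$ by a fixed factor. Up to losses that are paid for by the decrease of $R$, each complete replacement of the core therefore multiplies $H$ by $e$. But $HR^d$ is bounded, because $\mu$ has total mass one. So $R$ decays exponentially in the number of complete replacements. Between two of these, the core can travel only a distance $O(R)$.

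\section{Preliminaries}

In Sections 2--4 we assume $2K<N$, that is, $K<M$. Write $m_t=m(C_t)$ and $R_t=R(C_t)$, and put
\[
\eps=\frac1{4M^2}.
\]
The two formulas for $R$ give, as in \cite[Lemma 2.2]{GVW},
\begin{equation}\label{geom}
\max_{x\in C}|x-m(C)|\le R(C),\qquad
\tfrac12(\diam C)^2\le R(C)^2\le\tfrac M2(\diam C)^2 .
\end{equation}
Also, $R(C)$ is the norm of an orthogonal projection of $(x_1,\dots,x_M)\in\R^{dM}$. Hence displacing one point by a distance $r$ changes $R$ by at most $r$.

Since $C_t$ is a candidate for $C_{t+1}$, we have $R_{t+1}\le R_t$. (The quantity $R_t^2$ is the Lyapunov function of \cite{GVW}.) Since $K<M$, consecutive cores share a particle. By \eqref{geom}, it follows that
\begin{equation}\label{local}
C_{t+1}\subset B(m_t,3R_t)\qquad\text{if }R_t>0 .
\end{equation}
If $R_t=0$, then every later core consists of $M$ particles at $m_t$.

The first lemma refines the duplication argument in the proof of \cite[Theorem 1]{KV}, by allowing one prescribed particle to be avoided.

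\begin{lemma}\label{dup}
Let $R=R(C)>0$, and mark one particle of $C$. There is an unmarked particle $x\in C$ such that, for every $z\in B(x,\eps R)$, replacing a suitable particle of $C$ by $z$ gives a family $C'$ with $R(C')\le(1-\eps)R$.
\end{lemma}

\begin{proof}
We first replace some particle by an exact copy of an unmarked particle $x$, so that the resulting family $C''$ satisfies $R(C'')^2\le(1-M^{-2})R^2$. Let $D$ be the diameter of the set of unmarked particles, and let $m=m(C)$.

If $D^2<R^2/M$, replace the marked particle by a copy of any unmarked $x$. Then $R(C'')^2\le MD^2/2\le R^2/2$, which suffices because $M\ge2$.

Otherwise, choose unmarked $x,y$ with $|x-y|=D$ and $|x-m|\le|y-m|$, and replace $y$ by a copy of $x$. The barycentre moves by $(x-y)/M$, so
\[
R(C'')^2=R^2-|y-m|^2+|x-m|^2-D^2/M\le(1-M^{-2})R^2 .
\]

In both cases $R(C'')\le(1-2\eps)R$. Displacing the copy from $x$ to $z$ adds at most $\eps R$.
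\end{proof}

Let $q_t=\P(R_{t+1}\le(1-\eps)R_t\mid\F_t)$. By Lemma \ref{dup}, whichever particle of $C_t$ we mark,
\begin{equation}\label{qlower}
q_t\ge\min\{\mu(B(x,\eps R_t)):x\in C_t\text{ unmarked}\}.
\end{equation}
Since $R_{t+1}\le R_t$, we have
\begin{equation}\label{drift}
\E[R_{t+1}\mid\F_t]\le(1-\eps q_t)R_t .
\end{equation}
For $a>0$, induction gives $\E[R_t\mathbf 1\{q_0,\dots,q_{t-1}\ge a\}\mid\F_0]\le R_0e^{-\eps at}$. By Markov's inequality, for $r>0$,
\begin{equation}\label{time}
\P(R_t>r\text{ and }q_0,\dots,q_{t-1}\ge a\mid\F_0)\le\frac{R_0}{r}\,e^{-\eps at}.
\end{equation}

Define the lower density of $\mu$ at $x$ up to scale $r$ by
\[
h(x,r)=\inf_{0<r'\le r}\frac{\mu(B(x,r'))}{(r')^d}.
\]
This quantity can only increase when $r$ decreases. Since $r'\mapsto\mu(B(x,r'))$ is left-continuous, the infimum may be taken over rational $r'$, so $h$ is Borel. The next lemma is the covering argument familiar from the Hardy--Littlewood maximal inequality.

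\begin{lemma}\label{cover}
For all $y\in\R^d$ and $a,r,\lambda>0$,
\[
\mu\{z\in B(y,a):h(z,r)<\lambda\}\le\lambda(5a+r)^d .
\]
\end{lemma}

\begin{proof}
For each $z$ in the set, choose $r_z\le r$ with $\mu(B(z,r_z))<\lambda r_z^d$. By Vitali's covering lemma, there are countably many such points $z_i$ for which the balls $B(z_i,r_{z_i}/5)$ are disjoint and the balls $B(z_i,r_{z_i})$ cover the set. The disjoint balls lie in $B(y,a+r/5)$. Comparing volumes gives $\sum_i r_{z_i}^d\le(5a+r)^d$, and the claim follows.
\end{proof}

Call $x$ \emph{typical} if $h(x,r)>0$ for some $r>0$, or equivalently for all $r>0$. Letting $\lambda\downarrow0$ in Lemma \ref{cover} shows that $\mu$-almost every point is typical. After discarding a null event, we may assume that every particle arriving at a time $t\ge1$ is typical. In particular, it lies in $\supp\mu$.

\section{The main estimate}

Set
\[
A=eK(16/\eps)^d,\qquad \theta=\frac{\eps}{A+\eps},\qquad \beta=d+\frac1\theta,\qquad
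\delta_t=\Big(\frac{\log^2t}{t}\Big)^{1/\beta}\quad(t\ge3).
\]
Then $\beta=d+1+4eKM^2(64M^2)^d\le12N^3(64N^2)^d$, while $1/\alpha=512N^3(64N^2)^d$. Hence
\begin{equation}\label{alphabeta}
\alpha<\frac1{2\beta}.
\end{equation}

\begin{proposition}\label{key}
Start the process from any $\F_0$-measurable family $C_0$ of $M$ particles, at most one of which is atypical. Then almost surely the core converges, and $\rho_t=O(\delta_t\log t)$.
\end{proposition}

\begin{proof}
We argue conditionally on $\F_0$, and may assume $R_0>0$. Every core contains at most one atypical particle. When $R_t>0$, define
\[
H_t=\min\{h(x,\eps R_t):x\in C_t\text{ typical}\},\qquad g_t=(\eps R_t)^dH_t .
\]
Every typical $x\in C_t$ satisfies $\mu(B(x,\eps R_t))\ge g_t$. Apply \eqref{qlower}, marking the atypical particle if there is one. This gives
\begin{equation}\label{gq}
0<g_t\le q_t\le1 .
\end{equation}

\medskip\noindent\emph{Step 1: a supermartingale.}
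If $R_t>0$, let $\ell_{t+1}$ be the least $\ell\ge0$ such that
\[
h(z,\eps R_t)\ge e^{1-\ell}H_t
\]
for every particle $z$ that arrives in $B(m_t,3R_t)$ at time $t+1$. It is finite because new particles are typical. If $R_t=0$, put $\ell_{t+1}=0$. Let $\Lambda_t=\ell_1+\dots+\ell_t$.

Suppose $R_t>0$. By Lemma \ref{cover} and a union bound over the batch, for $v\ge0$,
\[
\P(\ell_{t+1}>v\mid\F_t)\le Ke^{1-v}H_t(16R_t)^d=Ag_te^{-v}.
\]
Therefore
\[
\E[e^{\theta\ell_{t+1}}-1\mid\F_t]\le\int_0^\infty\theta e^{\theta v}Ag_te^{-v}\,dv
=\frac{A\theta}{1-\theta}\,g_t=\eps g_t .
\]
Since $R_{t+1}\le R_t$, we have $R_{t+1}e^{\theta\ell_{t+1}}\le R_{t+1}+R_t(e^{\theta\ell_{t+1}}-1)$. With \eqref{drift} and \eqref{gq}, this yields
\[
\E[R_{t+1}e^{\theta\ell_{t+1}}\mid\F_t]\le(1-\eps g_t)R_t+\eps g_tR_t=R_t .
\]
The resulting bound is trivial if $R_t=0$. So $R_te^{\theta\Lambda_t}$ is a nonnegative supermartingale. Put
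\[
S=\sup_{t\ge0}R_te^{\theta\Lambda_t},\qquad W=Sg_0^{-1/\beta}.
\]
Then $W\ge S\ge R_0$. The maximal inequality for nonnegative supermartingales gives
\begin{equation}\label{Wtail}
\P(W>w\mid\F_0)\le R_0g_0^{-1/\beta}/w\qquad(w>0).
\end{equation}
In particular, $W<\infty$ almost surely.

\medskip\noindent\emph{Step 2: complete replacements raise the density.}
Suppose $R_{t+1}>0$. A typical particle of $C_{t+1}$ either belongs to $C_t$ or, by \eqref{local}, has just arrived in $B(m_t,3R_t)$. Also $h(\cdot,\eps R_{t+1})\ge h(\cdot,\eps R_t)$. Hence $H_{t+1}\ge e^{-\ell_{t+1}}H_t$. In other words,
\[
J_t:=H_te^{\Lambda_t}
\]
is nondecreasing as long as $R_t>0$.

Now suppose that $u<t$, that $R_t>0$, and that $C_u$ and $C_t$ have no particle in common. Each $z\in C_t$ then arrived at some time $v\in(u,t]$, and it belongs to $C_v\subset B(m_{v-1},3R_{v-1})$. So
\[
h(z,\eps R_t)\ge h(z,\eps R_{v-1})\ge e^{1-\ell_v}H_{v-1}=e^{1-\Lambda_v}J_{v-1}\ge e^{1-\Lambda_t}J_u .
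\]
Taking the minimum over $z$ gives $J_t\ge eJ_u$.

Let $T_0=0$. Let $T_{n+1}$ be the first time after $T_n$ at which the core contains no particle of $C_{T_n}$, with $T_{n+1}=\infty$ if there is no such time or if $T_n=\infty$. We have shown that $J_t\ge e^nH_0$ whenever $t\ge T_n$ and $R_t>0$. Moreover, $e^{-\Lambda_t}\ge(R_t/S)^{1/\theta}$ and $R_0\le S$. For such $t$ we obtain the central inequality
\begin{equation}\label{central}
1\ \ge\ g_t\ \ge\ g_0\Big(\frac{R_t}{R_0}\Big)^de^{\,n-\Lambda_t}
\ \ge\ e^ng_0\Big(\frac{R_t}{S}\Big)^\beta
\ =\ e^n\Big(\frac{R_t}{W}\Big)^\beta .
\end{equation}
It follows that
\begin{equation}\label{RT}
R_{T_n}\le We^{-n/\beta}\qquad\text{whenever }T_n<\infty,
\end{equation}
the case $R_{T_n}=0$ being trivial.

\medskip\noindent\emph{Step 3: the core shrinks.}
Fix $w>0$ and $t\ge3$. Suppose that $W\le w$ and $R_t>w\delta_t$. Then $R_0\le w$. By \eqref{gq} and the case $n=0$ of \eqref{central}, we also have $q_u\ge\delta_t^\beta=(\log^2t)/t$ for all $u\le t$. So \eqref{time} gives
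\begin{equation}\label{Rrate}
\P(W\le w,\ R_t>w\delta_t\mid\F_0)\le\delta_t^{-1}e^{-\eps\log^2t}.
\end{equation}
The right side is summable in $t$. Applying the Borel--Cantelli lemma for each integer $w$, we see that almost surely $R_t\le\lceil W\rceil\delta_t$ for all large $t$.

\medskip\noindent\emph{Step 4: the core converges.}
If $u\le v$ and $C_u,C_v$ share a particle, then $|m_u-m_v|\le2R_u$ by \eqref{geom}. This applies when $v=u+1$. It also applies when $T_n\le u\le v<T_{n+1}$, because a particle common to $C_{T_n}$ and $C_v$ belongs to every intermediate core. Hence $|m_u-m_v|\le4R_u$ for all finite $u,v$ with $T_n\le u\le v\le T_{n+1}$.

Split the time after $t$ at the times $T_n$. By \eqref{RT} and $R_t\le W$,
\[
\sup_{v\ge t}|m_v-m_t|\le4R_t+4\sum_{n:\,t<T_n<\infty}R_{T_n}\le4\sum_{n\ge0}\min\{R_t,We^{-n/\beta}\}.
\]
The right side tends to zero, by Step 3 and dominated convergence. So $m_t$ converges to some $\xi\in\R^d$, and
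\begin{equation}\label{rho}
\rho_t\le R_t+|m_t-\xi|\le5\sum_{n\ge0}\min\{R_t,We^{-n/\beta}\}.
\end{equation}
Splitting this sum at $n=\log t$ shows that, for $t\ge3$,
\begin{equation}\label{rhorate}
W\le w\ \text{ and }\ R_t\le w\delta_t\quad\Longrightarrow\quad\rho_t\le c_\beta\,w\,\delta_t\log t,
\end{equation}
where $c_\beta$ depends only on $\beta$. Together with Step 3, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}

\paragraph{Parts (a) and (b).}
Let $\tau$ be the first time at which the core contains at most one atypical particle. This is a stopping time. On $\{\tau<\infty\}$, apply Proposition \ref{key} to $(C_{\tau+t})_{t\ge0}$. The core converges, and $\rho_t=O(t^{-\alpha})$ by \eqref{alphabeta}.

Now consider the event $\{\tau=\infty\}$. Only initial particles can be atypical, so on this event at least two initial particles stay in the core forever. All cores then lie in the $\F_0$-measurable compact set
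\[
\Gamma=\{x\in\supp\mu:|x-m_0|\le3R_0\}.
\]
Fix $r>0$. The function $x\mapsto\mu(B(x,\eps r))$ is lower semicontinuous and positive on $\Gamma$, so it has a minimum $a>0$ there. If $\tau=\infty$ and $R_t>r$ for all $t$, then \eqref{qlower} gives $q_t\ge a$ for all $t$. By \eqref{time}, this has probability zero.

Thus $R_t\to0$ almost surely on $\{\tau=\infty\}$. The two permanent particles must then have the same position, and the core converges to that position. In all cases $\xi\in\supp\mu$, because the support is closed. This proves (a).

If the initial points are distinct, the same argument shows that $\tau<\infty$ almost surely. If they are i.i.d.\ with law $\mu$, then $\tau=0$ almost surely. This proves (b).

\paragraph{Part (c).}
Here $c$ denotes constants that depend only on $N$ and $d$. Let $H$ be the minimum of $h(x,1)$ over the $N$ initial particles. Lemma \ref{cover}, applied to $B(0,2)$, gives $\P(H<\lambda)\le11^dN\lambda$. Since $\beta>1$, it follows that $\E H^{-1/\beta}\le c$.

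If $R_0=0$, then $\rho_t=0$ for all $t$. Otherwise $0<R_0\le\sqrt M$, so $\eps R_0\le1$ and $H_0\ge H$. Since $\beta>d$,
\[
R_0g_0^{-1/\beta}=R_0^{1-d/\beta}\eps^{-d/\beta}H_0^{-1/\beta}\le cH^{-1/\beta}.
\]
By \eqref{Wtail}, $\P(R_0>0,\,W>w)\le c/w$. We always have $\rho_t\le2$, so \eqref{Rrate} and \eqref{rhorate} give, for $t\ge3$,
\[
\E\rho_t\le c\,w\,\delta_t\log t+c/w+2\delta_t^{-1}e^{-\eps\log^2t}.
\]
Take $w=t^{1/(2\beta)}$ and use \eqref{alphabeta}.

\paragraph{Part (d).}
Let $0<r\le1$. If $R_t>r$, then \eqref{qlower} gives $q_u\ge c_1(\eps r)^s$ for all $u\le t$. Apply \eqref{time} with $r=((\log^2t)/t)^{1/s}$. The Borel--Cantelli lemma gives $R_t\le t^{-1/s+o(1)}$. Now \eqref{rho}, applied after time $\tau$, gives $\rho_t\le t^{-1/s+o(1)}$.

For the lower bound, let $r\le1/2$. If $R_{u+1}\le r<R_u$, then $C_{u+1}$ contains both a new particle and a particle of $C_u$. These are at distance less than $2r$. Given $\F_u$, this has probability at most $KMc_2(2r)^s$. Therefore
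\[
\P(R_t\le r<R_0)\le KMc_2(2r)^s\,t .
\]
Here $R_0>0$ almost surely, because $\mu$ has no atoms and so the initial points are distinct in either case. Take $t=2^k$ and $r=(k^22^k)^{-1/s}$. The Borel--Cantelli lemma and the monotonicity of $R_t$ give $R_t\ge t^{-1/s-o(1)}$. Finally, $R_t^2\le\sum_{x\in C_t}|x-\xi|^2\le M\rho_t^2$. \qed

\section{Slow convergence: proof of Theorem \ref{slow}}

For $N=3$ and $K=1$, the core is a closest pair among three particles. We build a finite set along which this pair is led through exponentially many levels of decreasing mass, while its length barely changes. We then repeat this set at every scale.

\subsection{A family of codes}

We use the following published facts. First, for every prime $p$ and every $i\ge1$, there is an algebraic function field over $\mathbb F_{p^2}$ with genus $g\le p^i$ and at least $(p-1)p^i$ rational places \cite{GS}. Second, by the Hasse--Weil theorem, such a field has at most $(p+1)^{2g}$ divisor classes of each degree \cite[Chapter 5]{St}. We also use basic properties of the spaces $\mathcal L(G)=\{f:(f)+G\ge0\}\cup\{0\}$; see \cite[Chapter 1]{St}.

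The idea of using such fields to obtain exponentially many nearest neighbours is due to Ashikhmin, Barg and Vl\u adu\c t \cite{ABV}. We need the following layered variant.

\begin{lemma}\label{codes}
Let $j=31^i$ with $i\ge1$. There are nonempty sets $\mathcal A_0,\mathcal A_1,\ldots\subset\mathbb F_{961}^{28j}$ with the following properties in the Hamming distance.
\begin{enumerate}
\item[(1)] Distinct words of $\mathcal A_k$ are at distance at least $15j$.
\item[(2)] If $0<|k-k'|<31$, every word of $\mathcal A_k$ is at distance at least $14j$ from every word of $\mathcal A_{k'}$.
\item[(3)] Every word of $\mathcal A_k$ is at distance exactly $14j$ from at least $2^{7j}$ words of $\mathcal A_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the field above with $p=31$, and choose distinct rational places $P_0,P_1,\dots,P_{28j}$. For each $I\subset\{1,\dots,28j\}$ of size $14j$, put $D_I=\sum_{a\in I}P_a$. Some divisor class contains at least $\binom{28j}{14j}32^{-2j}$ of these divisors. By weak approximation, this class has a representative $G$ whose support avoids $P_0,\dots,P_{28j}$. For each $D_I$ in the class, choose $f_I\in\mathcal L(G)$ with $(f_I)=D_I-G$.

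The subspace $E=\mathcal L(G-jP_0)$ has codimension at most $j$ in $\mathcal L(G)$, so it has at most $961^j\le32^{2j}$ cosets. Hence some coset $f+E$ contains at least
\[
\binom{28j}{14j}32^{-4j}\ge\frac{2^{8j}}{28j+1}\ge2^{7j}
\]
of the functions $f_I$. Every element of $E$ vanishes at $P_0$, and no $f_I$ does. So $f(P_0)\ne0$.

Let $\mathcal A_k$ be the set of vectors obtained by evaluating the functions of $kf+E$ at $P_1,\dots,P_{28j}$. Among these places, a nonzero element of $E$ has at most $\deg G-j=13j$ zeros. This proves (1). A nonzero element of $\mathcal L(G)$ has at most $14j$ zeros among them. If $0<|k-k'|<31$, every element of $(k-k')f+E$ is nonzero at $P_0$, and (2) follows.

For (3), add to a given element of $kf+E$ each of the functions $f_I\in f+E$. The resulting word agrees with the given word exactly on $I$.
\end{proof}

\subsection{The measure}

Put $L=2^j$. Map the $961$ symbols to orthogonal vectors of length $1/\sqrt2$. Doing this in each coordinate gives a map $\iota:\mathbb F_{961}^{28j}\to\R^{26908j}$ under which squared Euclidean distance equals Hamming distance. Define $0=a_0<a_1<\dots<a_L$ by
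\[
(a_{k+1}-a_k)^2=j-\frac12-\frac{k}{2L}\qquad(0\le k<L).
\]
Each of these squares exceeds $j-1$. Let
\[
V_k=\{(a_k,\iota(x)):x\in\mathcal A_k\},\qquad V=V_0\cup\dots\cup V_L\subset\R^{26908j+1}.
\]
We call $k$ the \emph{level} of the points of $V_k$.

A pair $u\in V_k$, $v\in V_{k+1}$ is an \emph{edge of rank $k$} if its words are at Hamming distance $14j$. We then call $v$ an \emph{upper neighbour} of $u$. Every point of level less than $L$ has at least $L^7$ upper neighbours. All other pairs of distinct points of $V$ are given rank $-1$.

An edge of rank $k$ has squared length $15j-\frac12-\frac k{2L}$. A pair of rank $-1$ has squared length at least $15j$. Indeed, according as its levels differ by $0$, by $1$, by a number in $[2,30]$, or by at least $31$, its squared length is at least
\[
15j,\qquad(14j+1)+(j-1),\qquad14j+4(j-1),\qquad\text{or}\qquad961(j-1).
\]
So a pair of higher rank has squared length smaller by at least $1/(2L)$. All distances between distinct points of $V$ lie in $[1,L^2]$, since $28j+L^2j\le L^4$.

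Define a probability measure on $V$ by $\pi(u)=2^{-k}/Z$ for $u\in V_k$, where $Z$ is the normalizing constant. Since $Z\ge|V_1|/2\ge2$, we have
\begin{equation}\label{pi}
\pi(u)\le2^{-k-1}\qquad(u\in V_k).
\end{equation}
Put $\lambda=L^{-6}$. Let $\mu$ be the law of $\sum_{b\ge0}\lambda^b\omega_b$, where the \emph{digits} $\omega_b$ are i.i.d.\ with law $\pi$. Its support is the compact set of all such sums.

Suppose that the digit sequences of $x$ and $y$ first differ at index $b$, where their digits are $u$ and $v$. We call $b$ the \emph{depth} of $\{x,y\}$, and we give $\{x,y\}$ the rank of $\{u,v\}$. Then
\begin{equation}\label{approx}
\big|\lambda^{-b}|x-y|-|u-v|\big|\le\frac{\lambda L^2}{1-\lambda}\le2L^{-4}.
\end{equation}
In particular, $\lambda^b/2\le|x-y|\le2L^2\lambda^b$. So digit expansions are unique, $\mu$ has no atoms, and a deeper pair is strictly shorter. Furthermore, \eqref{approx} gives
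\[
\big|\lambda^{-2b}|x-y|^2-|u-v|^2\big|\le5L^{-2}<\frac1{4L}.
\]
Hence, at equal depth, a pair of higher rank is strictly shorter.

Almost surely all particles have distinct positions. We conclude that \emph{at each step, the new core maximizes $(\text{depth},\text{rank})$ lexicographically among the three available pairs}.

\subsection{The dynamics}

We identify a finite string of digits with the set of points whose expansion begins with it. Suppose that the two core particles have longest common prefix $Q$, followed by the digits $u\ne v$. The depth increases at the next step exactly when the new particle falls in $Qu\cup Qv$. This has probability
\begin{equation}\label{end}
\mu(Q)(\pi(u)+\pi(v)).
\end{equation}
In that case the new common prefix begins with $Qu$ or $Qv$. Otherwise the prefix remains $Q$, and the rank does not decrease.

Let $\sigma_0=0$, and let $\sigma_1<\sigma_2<\cdots$ be the times at which the depth increases. They are almost surely finite, by \eqref{end}. We call the steps from $\sigma_n$ to $\sigma_{n+1}$ \emph{phase $n$}. Let $Q_n$ be the common prefix at time $\sigma_n$, and let $b_n$ be its length.

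\medskip\noindent\emph{The depth grows slowly.}
Given that the new particle falls in $Qu$, or in $Qv$, its later digits are i.i.d. By \eqref{pi}, each matches a prescribed digit with probability at most $1/2$. Therefore
\[
\P(b_{n+1}-b_n>l\mid\F_{\sigma_n})\le2^{-l}\qquad(l=0,1,2,\dots).
\]
Comparison with a sum of independent geometric variables of mean $2$ shows that almost surely
\begin{equation}\label{depth}
b_n\le3n\quad\text{for all large }n .
\end{equation}

\medskip\noindent\emph{The mass falls quickly.}
Call the core \emph{finished} if $u,v\in V_{L-1}\cup V_L$. Call a step a \emph{promotion} if it increases the rank and preserves the depth. Each phase contains at most $L$ promotions.

Suppose that the core is unfinished. Name the digits so that $u$ has the lower level, say $k$. Then $k\le L-2$. If $\{u,v\}$ is not an edge, a new particle in $Qu'$ causes a promotion for every upper neighbour $u'$ of $u$. If $\{u,v\}$ is an edge, then $v\in V_{k+1}$, and a new particle in $Qv'$ causes a promotion for every upper neighbour $v'$ of $v$.

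In both cases a promotion has probability at least $\mu(Q)L^72^{-k-2}/Z$. The probability \eqref{end} of ending the phase is at most $\mu(Q)2^{1-k}/Z$. So it is at most $8L^{-7}$ times the probability of a promotion. Summing over the steps of phase $n$ and taking expectations, we get
\begin{align*}
&\P(\text{phase $n$ ends from an unfinished core}\mid\F_{\sigma_n})\\
&\qquad\le8L^{-7}\,\E[\text{number of promotions in phase $n$}\mid\F_{\sigma_n}]\le8L^{-6}\le\tfrac14 .
\end{align*}
By the strong law for martingales with bounded increments, almost surely, for all large $n$, at least half of the first $n$ phases end from a finished core. By \eqref{pi}, each such phase appends to the prefix a digit of probability at most $2^{-L}$. Hence almost surely
\begin{equation}\label{mass}
\mu(Q_n)\le2^{-Ln/2}\quad\text{for all large }n .
\end{equation}

\medskip\noindent\emph{Conclusion.}
Each step of phase $n$ ends that phase with probability at most $\mu(Q_n)$. So for $n\ge1$,
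\[
\P\Big(\sigma_{n+1}-\sigma_n\le\frac1{n^2\mu(Q_n)}\ \Big|\ \F_{\sigma_n}\Big)\le\frac1{n^2}.
\]
By the Borel--Cantelli lemma and \eqref{mass}, almost surely $\sigma_n\ge2^{Ln/4}$ for all large $n$.

Let $n$ be large and $\sigma_n\le t<\sigma_{n+1}$. Then $n\le(4/L)\log_2t$, and \eqref{depth} gives
\[
\rho_t\ge\tfrac12\diam C_t\ge\tfrac14\lambda^{3n}=\tfrac14\,2^{-18jn}\ge\tfrac14\,t^{-72j/2^j}.
\]
Since $72j2^{-j}<2^{-j/2}$ for $j\ge31$, we obtain $\rho_t\ge t^{-2^{-j/2}}$ for all large $t$.

Finally, given $d\ge10^6$, take the largest $j=31^i$ with $26908j+1\le d$, and embed the construction isometrically in $\R^d$. Then $j\ge10^{-6}d$. So Theorem \ref{slow} holds with $c=(\log2)/(2\cdot10^6)$. \qed

\section{Proof of Proposition \ref{examples}}

\paragraph{Part (i).}
Here $K\ge M\ge2$. Fix any sequence $y_1,y_2,\ldots\in\R^d$. Choose probabilities $p_n$ proportional to $\exp(-(2M)^n)$. Put $t_n=\lceil np_n^{-M}\rceil$, and let $s_n=N+Kt_n$ be the number of particles seen by time $t_n$. Then
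\[
\sum_n s_n\sum_{k>n}p_k<\infty .
\]
Let $r_1=1$, and let $r_n=2^{-n}s_n^{-2}r_{n-1}$ for $n\ge2$. Define $\mu$ as follows: a particle has type $n$ with probability $p_n$, and is then uniform on the cube $y_n+[0,r_n]^d$. This measure is absolutely continuous.

By the Borel--Cantelli lemma, almost surely the following three statements about the particles seen by time $t_n$ hold for all large $n$.
\begin{itemize}
\item Some batch contains $M$ particles of type $n$. This fails with probability at most $(1-p_n^M)^{t_n}\le e^{-n}$.
\item No particle has type greater than $n$. This fails with probability at most $s_n\sum_{k>n}p_k$.
\item No particle of type less than $n$ is within distance $\sqrt{Md}\,r_n$ of another particle. Considering first coordinates only, this fails with probability at most $2\sqrt{Md}\,s_n^2r_n/r_{n-1}=2^{1-n}\sqrt{Md}$.
\end{itemize}
The first statement, the monotonicity of $R_t$ and \eqref{geom} give $\diam C_{t_n}\le\sqrt{Md}\,r_n$. The other two then force every particle of $C_{t_n}$ to have type $n$. Thus $C_{t_n}\subset y_n+[0,r_n]^d$ for all large $n$. The choices $y_n=((-1)^n,0,\dots,0)$ and $y_n=(n,0,\dots,0)$ give the two examples.

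\paragraph{Part (ii).}
Write each particle as $e^{-1/U}$, where its \emph{parameter} $U$ is uniform on $(0,1)$. This gives the stated density. Call two particles \emph{close} if the ratio of their positions lies in $[1/4,4]$.

Consider $N\ge3$ particles, no two of them close, and let $x$ be the largest. Their mean is less than $(N+3)x/(4N)\le x/2$, and all the other particles lie in $(0,x/2)$. So $x$ is the unique particle farthest from the mean.

Let $G_t$ consist of the $M$ smallest particles seen by time $t$. Clearly $\max G_t\to0$ almost surely. Suppose that no two initial particles are close, and that for every $t\ge0$ the particle arriving at time $t+1$ is not close to any member of $G_t$. By induction, no two members of $G_t$ are close and $C_t=G_t$ for all $t$. Hence $\xi=0$. It remains to show that this situation has positive probability.

Fix $\eta\in(0,1/4]$. Condition on the event that all initial parameters are at most $\eta$ and no two initial particles are close. This event has positive probability.

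A new particle with parameter $U$ can be close to a given particle with parameter $u\le1/4$ only if $|1/U-1/u|\le\log4<2$. This has probability at most
\[
\frac u{1-2u}-\frac u{1+2u}\le6u^2 .
\]
Let $Y_t$ be the $M$th smallest parameter among the arrivals at times $1,\dots,t$, with $Y_t=1$ for $t<M$. Every member of $G_t$ has parameter at most $\min\{\eta,Y_t\}$. So the conditional probability that some arrival is close to a member of the current $G_t$ is at most
\[
6M\sum_{t\ge0}\E\big[\min\{\eta,Y_t\}^2\big].
\]
For $t\ge M$ we have $\E Y_t^2=M(M+1)/((t+1)(t+2))$, which is summable. By dominated convergence, the displayed bound tends to $0$ as $\eta\downarrow0$. It is therefore less than $1$ for small $\eta$, and $\P(\xi=0)>0$. \qed

\end{document}
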